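\documentclass[12pt,oneside]{amsproc}
\usepackage{a4wide,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\odd}{odd}
\def\G{\Gamma}
\def\Co{\mathbb C}
\def\Ro{\mathbb R}
\def\Qo{\mathbb Q}
\def\Zo{\mathbb Z}
\def\Fo{\mathbb F}
\def\Po{\mathbb P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\dd}{\partial}

\begin{document}

\title{Does a toric GKM graph make a manifold toric?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masuda asked whether a $4$-independent GKM action on a $2n$-manifold always extends to an action of $T^n$. For Hamiltonian actions, in particular for projective varieties, the GKM graph is known to extend. We show that the action need not. For every $j$ we construct a smooth projective variety with a $j$-independent torus action which has the GKM graph of a toric variety, but is not equivariantly homeomorphic to any torus manifold. The obstruction comes from non-geometric facets of the graph, and it is realized algebraically by means of the torsion of $K_3(\Co)$. For all $n>d\geqslant 3$ we also construct a $d$-independent Hamiltonian action of $T^d$ on a $2n$-manifold whose graph extends to rank $n$, while $T^d$ is a maximal torus of the diffeomorphism group.
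\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

GKM theory attaches a labelled graph to an action of a compact torus $T=T^d$ on a closed connected orientable manifold $X^{2n}$, and tries to read the properties of the action from this graph. The model case is a toric manifold, where $d=n$ and the graph is the edge skeleton of a polytope. We consider smooth effective actions with the following properties.
\begin{enumerate}
\item The set $X^T$ is finite and nonempty, and $H^{\odd}(X;\Zo)=0$.
\item The action is \emph{$j$-independent} for some $j\geqslant 2$: any $j$ tangent weights at a fixed point are linearly independent.
\end{enumerate}
Such $X$ is called a GKM$_j$ manifold, its graph is denoted by $\G(X)$, and $n-d$ is called the complexity.

For large $j$, the obvious way to get a GKM$_j$ manifold is to restrict an action of $T^n$ to a generic subtorus. Masuda asked whether this is the only way when $j\geqslant 4$, see~\cite[Problem 1]{GS1}. His question has two parts.
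\begin{enumerate}
\item[(i)] Does the action on a GKM$_4$ manifold $X^{2n}$ extend to an effective action of $T^n$?
\item[(ii)] Does the labelling of $\G(X)$ extend to a labelling of rank $n$?
\end{enumerate}

The known results concern (ii), and they are affirmative. Ayzenberg, Masuda, and Solomadin~\cite{AMS} showed that in complexity one, under additional assumptions, the graph has facets and the equivariant cohomology is a quotient of a face ring. Goertsches and Solomadin~\cite{GS1}, using Kuroki's criterion~\cite{Kur}, proved (ii) for all Hamiltonian actions and in complexity one; see~\cite{GS2} for the cohomology rings. Solomadin~\cite{So2} proved (ii) in complexity two. Thus the graph of a Hamiltonian GKM$_4$ manifold never obstructs an extension. Part (i) for these manifolds was raised again by Konstantis, Sabatini, and Zoller~\cite{KSZ}, who point out that they know no Hamiltonian GKM$_4$ action which fails to extend to a toric one.

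We show that (i) fails even for projective varieties, however large $j$ is.

\begin{thmM}\label{thmProj}
Let $c\geqslant 3$, let $p>c$ be a prime, and put $d=2p+1$, $n=d+c$. There exists a simply connected smooth complex projective variety $X$ of dimension $n$ with an algebraic action of $(\Co^*)^d$, such that the action of the compact torus $T=T^d$ has the following properties.
\begin{enumerate}
\item $X$ is a GKM$_d$ manifold, and $\G(X)$ is the GKM graph of a smooth projective toric variety with respect to a subtorus.
\item The action does not extend to an effective smooth action of $T^n$. Moreover, $X$ is not $T$-equivariantly homeomorphic to a smooth $T$-manifold on which the action extends in this way.
\end{enumerate}
\end{thmM}

The first example has complex dimension $14$ and is $11$-independent. In particular, for no $j$ does the GKM graph of a smooth projective GKM$_j$ variety determine its equivariant homeomorphism type.

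For Hamiltonian actions we cover every positive complexity, and show that not even one circle can be added.

\begin{thmM}\label{thmHam}
For all $n>d\geqslant 3$ there exists a closed simply connected symplectic manifold $X^{2n}$ with a Hamiltonian action of $T=T^d$ such that
\begin{enumerate}
\item $X$ is a GKM$_d$ manifold, and $\G(X)$ is the GKM graph of a smooth projective toric variety with respect to a subtorus;
\item the action does not extend to an effective smooth action of $T^{d+1}$.
\end{enumerate}
If $n=d+1$, all stabilizers can be taken connected.
\end{thmM}

The search for nonextendible $d$-independent actions of $T^d$ on $2n$-manifolds was proposed in~\cite[Sect.~1]{So1}, where such examples were found among abstract graphs. Theorem~\ref{thmHam} provides them for all $d\geqslant 3$. It also shows that a nonextendible action need not be combinatorially maximal, which is stated as unknown in~\cite[Sect.~1.2]{KSZ}.

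Our obstruction is related to the idea of~\cite{AMS} that a highly independent graph may have facets which come from no submanifold, while their Thom classes still obey the relations of a face ring. The varieties of Theorem~\ref{thmProj} are $\CP^{r-1}$-bundles over toric manifolds. Their graphs have $r$ facets with empty intersection, so the Thom classes satisfy $\tau_1\cdots\tau_r=0$. An extension of the action would turn these facets into submanifolds with empty intersection. This is a stronger condition than the vanishing of the product, and we obstruct it by a Steenrod operation. To realize the obstruction by an algebraic bundle we use Suslin's theorems on the Volodin space.

The twisting used for Theorem~\ref{thmHam} has predecessors. For $n=d+1$ it is a nontrivial painting in the sense of Karshon and Tolman~\cite{KT}, and the absence of a \emph{Hamiltonian} extension in that case can be deduced from their work. Goertsches, Konstantis, and Zoller~\cite[Thm.~1.3]{GKZ} found two $\CP^1$-bundles over $\CP^3$ with Hamiltonian $T^3$-actions which have the same graph and different homotopy types. Equivariant bundles with prescribed isotropy representations were studied in~\cite{HH}. Paintings do not lead to projective examples, since they are trivial for K\"ahler manifolds~\cite{CKT}.

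Section~\ref{secPrelim} collects the facts on faces and projective bundles. The obstruction is derived in Section~\ref{secFacets}. Section~\ref{secVolodin} contains the input from $K$-theory. Theorem~\ref{thmProj} is proved in Section~\ref{secProj}. Theorem~\ref{thmHam} is proved in Section~\ref{secHam}, which depends only on Section~\ref{secPrelim}.

\section{Preliminaries}\label{secPrelim}

\subsection{Faces and extensions}

The vertices of $\G(X)$ are the fixed points, and its edges are the invariant $2$-spheres, labelled by their weights. We often use the following consequence of linearization: an element of a torus acts trivially on a connected invariant submanifold through a fixed point if and only if it acts trivially on the tangent space of the submanifold at that point.

\begin{lem}[{\cite[Lm.~2.2]{MP}, \cite[Prop.~3.11]{AMS}}]\label{lemFaces}
Let $X$ be a GKM manifold for a torus $G$, and let $Z$ be a connected component of the fixed point set of a subtorus. Then $Z$ is a closed orientable invariant submanifold, $H^{\odd}(Z;\Zo)=0$, and the graph $\G(Z)$ is nonempty and connected.
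\end{lem}

Connectedness of $\G(Z)$ is the lowest degree case of the acyclicity of skeleta proved in~\cite{AMS}.

\begin{lem}\label{lemExt}
Let $X$ be a GKM manifold for $T$. Suppose that the action extends to an effective action of a torus $G\supset T$, which is smooth for some smooth structure on the topological manifold $X$. Then the following hold for this structure.
\begin{enumerate}
\item For each closed subgroup $A\subset T$, the components of $X^A$ are $G$-invariant smooth submanifolds.
\item The $G$-action is a GKM action with the same fixed points and the same invariant $2$-spheres. The tangent planes to these spheres are the weight spaces of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) holds because $G$ is connected and commutes with $A$. In particular, $X^G=X^T$. An invariant sphere of weight $\alpha$ is a component of $X^{\ker\alpha}$, so it is smooth and $G$-invariant. The torus $T$ acts on it with kernel $\ker\alpha$, and hence acts on its tangent plane at a fixed point with weight $\pm\alpha$. The $n$ planes at a fixed point therefore have pairwise independent weights, and the tangent space is their direct sum.
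\end{proof}

\subsection{Projective bundles over toric manifolds}

Let $\Delta\subset\Ro^d$, $d\geqslant 3$, be a Delzant polytope with $0$ in its interior. Let $Y$ be the corresponding smooth projective toric variety, with moment map $\mu\colon Y\to\Delta$. We use $\mu$ to identify $\Delta$ with the nonnegative part of $Y$. A facet $F$ with primitive inner normal $\nu_F$ determines a divisor $Y_F$ and a circle $T_F\subset T$ which fixes it. The tangent weights at a vertex $v$ form the basis $\{\alpha_{v,F}\}_{F\ni v}$ dual to $\{\nu_F\}_{F\ni v}$. We write $[r]=\{1,\ldots,r\}$.

\begin{defin}
A \emph{weight system} of rank $r\geqslant 2$ is a collection of integers $a=(a_{F,i})$, indexed by the facets $F$ and by $i\in[r]$, such that $a_{F,1},\ldots,a_{F,r}$ are distinct for each $F$. It is \emph{generic} if, for each vertex $v$ and each $i$, all square minors of the matrix $(a_{F,k}-a_{F,i})_{F\ni v,\,k\neq i}$ are nonzero. A smooth $T$-equivariant complex vector bundle $E\to Y$ of rank $r$ has \emph{type $a$} if its fiber over each vertex $v$ has the weights
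\[
u_{v,i}=\sum\nolimits_{F\ni v}a_{F,i}\,\alpha_{v,F},\qquad i\in[r].
\]
\end{defin}

\begin{con}\label{conGraph}
Let $E$ have generic type $a$. Over $Y_F$ it splits into line bundles $L_{F,1}\oplus\cdots\oplus L_{F,r}$, where $T_F$ acts on $L_{F,i}$ with weight $a_{F,i}$. The fiber of $L_{F,i}$ over $v\in F$ is the line of weight $u_{v,i}$.

Let $\pi\colon X=\Po(E)\to Y$ be the bundle of lines in $E$. It is a simply connected manifold of dimension $2n$, where $n=d+r-1$, and $H^{\odd}(X;\Zo)=0$ by the Leray--Hirsch theorem. Its fixed points are the pairs $(v,i)$, and the tangent weights at $(v,i)$ are
\[
\alpha_{v,F}\quad(F\ni v),\qquad u_{v,k}-u_{v,i}\quad(k\neq i).
\]
Genericity says that any $d$ of them are independent, so $X$ is a GKM$_d$ manifold. The graph has \emph{vertical} edges $(v,i)(v,k)$, which lie in the fibers. It has \emph{horizontal} edges $(v,i)(v',i)$ over the edges $vv'$ of $\Delta$, which lie in $\Po(L_{F,i})\cong Y_F$ for $F\supset vv'$.

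Thus the labelled graph depends only on $a$. There is a direct sum of algebraic equivariant line bundles of type $a$, and its projectivization is a smooth projective toric variety. Hence $\G(X)$ is the graph of this variety with respect to a subtorus.
\end{con}

\section{Facets and an obstruction to extension}\label{secFacets}

In this section $X=\Po(E)$ is as in Construction~\ref{conGraph}. For each $k\in[r]$, the vertices $(v,i)$ with $i\neq k$ span a facet of $\G(X)$. We first show that an extension of the action makes these facets geometric, and that for suitable $a$ their position over $\dd\Delta$ is forced. Put
\[
D_F=\pi^{-1}(Y_F),\qquad W_{F,k}=\Po\Bigl(\bigoplus\nolimits_{i\neq k}L_{F,i}\Bigr)\subset D_F .
\]

\begin{defin}
A weight system is \emph{separating} if there are distinct primes $q_0,\ldots,q_r$ such that $a_{F,i}\equiv\delta_{ik}\pmod{q_k}$ for all $F$, all $i\in[r]$, and all $k=0,\ldots,r$.
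\end{defin}

The circle $T_F$ acts on the normal bundle of $Y_F$ with weight one. So, for a separating system, $D_F$ is a component of the fixed point set of $\Zo/q_0\subset T_F$, and $W_{F,k}$ is a component of the fixed point set of $\Zo/q_k\subset T_F$.

\begin{prop}\label{propFacets}
Let $a$ be generic and separating. Suppose that the action on $X$ extends to $G=T^n$ as in Lemma~\ref{lemExt}. Then there are closed cooriented submanifolds $H_1,\ldots,H_r\subset X$ of codimension two such that
\[
H_1\cap\cdots\cap H_r=\varnothing,\qquad H_k\cap D_F=W_{F,k}\quad\text{for all }F,k,
\]
and $H_k$ is transversal to each sphere $(v,i)(v,k)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemExt}, $D_F$ and $W_{F,k}$ are $G$-invariant submanifolds. The representation of $G$ at a fixed point is faithful, so it identifies $G$ with the product of the rotation groups of the $n$ weight planes.

Fix $k$. For $i\neq k$, let $S(v,i)\subset G$ be the circle which acts trivially on all weight planes at $(v,i)$ except that of the edge $(v,i)(v,k)$. It acts trivially on $W_{F,k}$ for every $F\ni v$. Let $(v',i')$ be a vertex adjacent to $(v,i)$ with $i'\neq k$. Since $d\geqslant 3$, there are two facets $F,F'$ containing both $v$ and $v'$. Every edge at $(v',i')$ other than $(v',i')(v',k)$ lies in $W_{F,k}$ or in $W_{F',k}$. Hence $S(v,i)=S(v',i')$. So all these circles coincide, and we denote them by $S_k$.

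Let $H_k$ be the component of $X^{S_k}$ containing the connected set $\bigcup_FW_{F,k}$. It has codimension two, and $S_k$ orients its normal bundle. The graph $\G(H_k)$ contains all vertices $(v,i)$ with $i\neq k$, and none of the edges $(v,i)(v,k)$. It is connected by Lemma~\ref{lemFaces}, so it contains no vertex $(v,k)$.

It follows that $H_1\cap\cdots\cap H_r$ contains no fixed point. Each component of this intersection is a component of the fixed point set of the subtorus $S_1\cdots S_r$. By Lemma~\ref{lemFaces} the intersection is empty.

The invariant submanifold $D_F$ has codimension two. So it is a component of the fixed point set of a circle, namely the one which rotates only its normal plane at some fixed point. By Lemma~\ref{lemFaces}, each component of $H_k\cap D_F$ contains a fixed point $(v,i)$, and necessarily $v\in F$ and $i\neq k$. This component contains $W_{F,k}$ and has the same tangent space at $(v,i)$, so it equals $W_{F,k}$. In particular, the sphere $(v,i)(v,k)$ meets $H_k$ only at $(v,i)$, where its tangent plane is normal to $H_k$.
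\end{proof}

\begin{defin}
A \emph{boundary frame} of $E$ is a collection $e=(e_1,\ldots,e_r)$ of continuous nowhere zero sections of $E|_{\dd\Delta}$ such that $e_i(x)\in L_{F,i}$ whenever $x\in F$. In a trivialization of $E$ over the contractible set $\Delta$, the frame becomes a map $e\colon\dd\Delta\to\GL_r(\Co)$. We denote its class by $[e]\in\pi_{d-1}(\GL_r(\Co))$.
\end{defin}

Below, $S^1$ acts on $S^{2r-1}\subset\Co^r$ by scalars and acts trivially on the disc $D^d$.

\begin{prop}\label{propObstr}
Under the assumptions of Proposition~\ref{propFacets}, let $e$ be a boundary frame, and let $\gamma\colon S^{d-1}\to\mathrm{U}(r)$ represent $-[e]$. Then the map $(x,w)\mapsto\gamma(x)w$ extends to an $S^1$-equivariant map $D^d\times S^{2r-1}\to S^{2r-1}$.
\end{prop}

\begin{proof}
Being cooriented of codimension two, $H_k$ is the transversal zero set of a section of a complex line bundle $\Lambda_k$. By Proposition~\ref{propFacets}, $\Lambda_k$ has degree $\pm1$ on the sphere $(v,i)(v,k)$, which is a line in a fiber of $\pi$. After conjugating $\Lambda_k$ if necessary, its restriction to $\pi^{-1}(\Delta)\cong\Delta\times\CP^{r-1}$ is isomorphic to $\mathcal O(1)$. The section then becomes a continuous function $f_k$ on $\Delta\times S^{2r-1}$ with $f_k(x,\lambda w)=\lambda f_k(x,w)$ for $\lambda\in S^1$. The map $f=(f_1,\ldots,f_r)$ has no zeros, since $\bigcap_kH_k=\varnothing$.

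For $x\in\dd\Delta$ put $(z_1,\ldots,z_r)=e(x)^{-1}w$. Since $H_k\cap D_F=W_{F,k}$, the functions $f_k$ and $z_k$ have the same zeros on $\dd\Delta\times S^{2r-1}$. The ratio $f_k/z_k$ is a nowhere zero function on $\{z_k\neq0\}/S^1\cong\dd\Delta\times\Co^{r-1}$. This space is simply connected, so the ratio has a continuous argument $\varphi_k$. For $t\in[0,1]$ define
\[
f_k^t=\bigl((1-t)|z_k|+t|f_k|\bigr)\,\frac{z_k}{|z_k|}\,\exp(\sqrt{-1}\,t\varphi_k)
\]
where $z_k\neq0$, and $f_k^t=0$ elsewhere. This is continuous, since the first factor tends to zero near $\{z_k=0\}$. It is equivariant and has the same zeros as $z_k$. So over $\dd\Delta$ the map $f$ is homotopic to $e(x)^{-1}w$, and hence to $\gamma(x)w$, through equivariant maps to $\Co^r\setminus\{0\}$. Attach this homotopy to $\Delta$ as a collar and divide by the norm.
\end{proof}

Let $\iota\colon S^3=\SU(2)\to\mathrm{U}(r)\subset\GL_r(\Co)$ be the standard inclusion. Recall that for an odd prime $p$, the $p$-primary part of $\pi_{2p}(S^3)$ is $\Zo/p$, and its nonzero elements are detected by the Steenrod power $P^1$ in the mapping cone~\cite[Ch.~XIII]{Toda}.

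\begin{lem}\label{lemSteenrod}
Let $p\geqslant r$ be an odd prime, and let $\beta\colon S^{2p}\to S^3$ represent an element of order $p$. Then the map $(x,w)\mapsto\iota(\beta(x))w$ has no $S^1$-equivariant extension $D^{2p+1}\times S^{2r-1}\to S^{2r-1}$.
\end{lem}

\begin{proof}
Let $C=S^3\cup_\beta D^{2p+1}$. An extension gives an equivariant map $f\colon C\times S^{2r-1}\to S^{2r-1}$ with $f(A,w)=\iota(A)w$ for $A\in S^3$. Regard $B=(S^{2r-1}\times S^{2r-1})/S^1$ as a sphere bundle over $\CP^{r-1}$ by the first projection. We get a map over $\CP^{r-1}$,
\[
\Phi\colon C\times\CP^{r-1}\to B,\qquad (x,[w])\mapsto[w,f(x,w)].
\]
Take coefficients in $\Fo_p$. Let $\xi\in H^2(\CP^{r-1})$ and $\zeta\in H^3(C)$ be the standard generators, and let $\eta\in H^{2r-1}(B)$ be Poincar\'e dual to the section $\Sigma=\{[w,-w]\}$. By the Leray--Hirsch theorem, $H^{\odd}(B)=\eta\cdot H^*(\CP^{r-1})$.

Since $2p+1>2r-1$, we have $\Phi^*\eta=\lambda\,\zeta\xi^{r-2}$ for some $\lambda\in\Fo_p$. Up to sign, $\lambda$ is the intersection number of $\Sigma$ with the restriction of $\Phi$ to $S^3\times\{w_2=0\}$. On this set the equation $\iota(A)w=-w$ has the single solution $A=-1$, $[w]=[1:0:\cdots:0]$. For $w=(1,0,w_3,\ldots,w_r)$ we have
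\[
\iota(A)w+w=(A_{11}+1,\,A_{21},\,2w_3,\ldots,2w_r).
\]
This function of $(A,w_3,\ldots,w_r)$ has injective differential, so the intersection is transversal and $\lambda=\pm1$.

The class $P^1\eta$ has odd degree, so $\Phi^*P^1\eta$ lies in $\zeta\cdot H^*(\CP^{r-1})$. But $P^1\Phi^*\eta$ has the nonzero K\"unneth component $\lambda\,(P^1\zeta)\,\xi^{r-2}$. This is a contradiction.
\end{proof}

\section{Spheres in the Volodin space}\label{secVolodin}

To obtain an algebraic bundle with $[e]=[\iota\beta]$, we need a special representative of this class.

\begin{con}[\cite{Vol,Su1}]
For a linear order $\prec$ on $[r]$, let $U_\prec\subset\GL_r(\Co)$ be the group of matrices with unit diagonal whose entry $(i,k)$, $i\neq k$, vanishes unless $i\prec k$. We call the sets $gU_\prec$ \emph{unipotent cosets}. The \emph{Volodin space} $V_r$ is the simplicial complex whose vertices are the elements of $\GL_r(\Co)$, and whose simplices are the finite subsets of unipotent cosets. Its base point is the identity matrix, and $V_\infty=\bigcup_rV_r$.

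A unipotent coset is an affine subspace of the space of matrices. So the identity map on vertices extends affinely to a continuous map $\theta\colon V_r\to\GL_r(\Co)$, which sends each simplex into a unipotent coset.
\end{con}

Write $\GL=\GL_\infty(\Co)$, and let the superscript $\delta$ denote the discrete topology.

\begin{thm}[Suslin]\label{thmSuslin}
\leavevmode
\begin{enumerate}
\item \textup{\cite{Su1}} The subspace $R=\bigcup_{r,\prec}BU_\prec^\delta$ of $B\GL^\delta$ is acyclic, the quotient $B^+=B\GL^\delta/R$ is the plus construction, and $R\to B\GL^\delta\to B^+$ is a homotopy fiber sequence.
\item \textup{\cite{Su3}} The natural map $B^+\to B\GL$ induces isomorphisms of homotopy groups with finite coefficients.
\item \textup{\cite{Su2}} The map $\pi_{i-1}(V_r)\to\pi_{i-1}(V_{r+1})$ is surjective for $r\geqslant i$ and bijective for $r\geqslant i+1$.
\end{enumerate}
\end{thm}

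Item (3) is the stability theorem for Volodin's $K$-groups, applied to the ring $\Co$ of stable rank one. For $N\geqslant 2$, let $M_N=S^2\cup_ND^3$ be the Moore space, and let $\chi\colon M_N\to S^3$ be the map collapsing $S^2$.

\begin{lem}\label{lemMoore}
There is a map $m\colon M_N\to V_4$ such that $\theta m$ is homotopic to $\iota\chi$.
\end{lem}

\begin{proof}
Let $V'\subset E\GL^\delta$ be the preimage of $R$. Its simplices are the ordered tuples contained in a unipotent coset, so the natural map $V'\to V_\infty$ is a homotopy equivalence. Since $V'$ is the homotopy fiber of $R\to B\GL^\delta$, item (1) of Theorem~\ref{thmSuslin} says that the map of pairs $(E\GL^\delta,V')\to(B^+,\ast)$ induces a homotopy equivalence $V'\to\Omega B^+$.

Consider the flat principal $\GL$-bundle $P=(E\GL^\delta\times\GL)/\GL^\delta$ over $B\GL^\delta$. The map $\theta\colon V'\to\GL$ commutes with left multiplication, so $[y]\mapsto[y,\theta(y)]$ is a section of $P$ over $R$. Using this section, $P$ descends to a bundle $P^+$ over $B^+$. By the universal property of the plus construction, $P^+$ is classified by the map in item (2). The map $y\mapsto[y,1]$ gives a map of pairs $(E\GL^\delta,V')\to(P^+,\GL)$ over $(B^+,\ast)$, which equals $\theta(y)^{-1}$ on $V'$. Hence, up to homotopy and inversion in $\GL$, the map $\theta$ is the composition
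\[
V'\simeq\Omega B^+\to\Omega B\GL\simeq\GL.
\]
By item (2), it induces a bijection of based homotopy classes $[M_N,V_\infty]\to[M_N,\GL]$. So there is $m\colon M_N\to V_\infty$ with $\theta m\simeq\iota\chi$ in $\GL$.

By item (3), the inclusion $V_4\to V_\infty$ is bijective on $\pi_1$ and $\pi_2$ and surjective on $\pi_3$. As $M_N$ is connected of dimension $3$, the map $m$ can be deformed into $V_4$. The inclusion $\GL_4(\Co)\to\GL$ is $8$-connected, so $\theta m\simeq\iota\chi$ already in $\GL_4(\Co)$.
\end{proof}

The restriction of $m$ to $S^2$ represents a torsion element of $\pi_2(V_\infty)=K_3(\Co)$. These elements suffice to lift all higher homotopy groups of $S^3$.

\begin{prop}\label{propLocal}
Let $r\geqslant4$, $d\geqslant 5$, and $\beta\colon S^{d-1}\to S^3$. Then $\iota\beta$ is homotopic to a map $g\colon S^{d-1}\to\GL_r(\Co)$ which sends a neighborhood of each point into a unipotent coset.
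\end{prop}

\begin{proof}
There are maps $M_N\to M_{NN'}$ which have degree $N'$ on $S^2$ and commute with $\chi$. Let $M$ be the telescope of $M_{2!}\to M_{3!}\to\cdots$. It is simply connected, and its only nonzero reduced homology group is $H_2=\Qo/\Zo$. For each prime $q$ we have $H_2(M;\Fo_q)=0$, and $\chi\colon M\to S^3$ induces an isomorphism on $H_3(\,\cdot\,;\Fo_q)$. So the homotopy fiber of $\chi$, which is simply connected, is $\Fo_q$-acyclic for all $q$. Its homotopy groups are therefore $\Qo$-vector spaces. The group $\pi_{d-1}(S^3)$ is finite, so the connecting homomorphism vanishes on it. Hence $\beta$ lifts up to homotopy to $M$, and by compactness to some $M_N$. Lemma~\ref{lemMoore} now gives $h\colon S^{d-1}\to V_4\subset V_r$ with $\theta h\simeq\iota\beta$.

The image of $h$ lies in a finite subcomplex $K$. Take $0<\varepsilon<1/(\dim K+1)$. Define $\kappa\colon K\to K$ by replacing each barycentric coordinate $t$ with $\max(t-\varepsilon,0)$ and normalizing. This map is linearly homotopic to the identity. It sends a neighborhood of each point into the smallest closed simplex containing that point. Thus $g=\theta\kappa h$ has the required property.
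\end{proof}

\section{Projective examples}\label{secProj}

Let $c,p,d$ be as in Theorem~\ref{thmProj}, and put $r=c+1$, so that $4\leqslant r\leqslant p$. Choose $\beta\colon S^{2p}\to S^3$ of order $p$, and take $g$ from Proposition~\ref{propLocal}. Extend $g$ to $\Ro^d\setminus\{0\}$ so that it is constant on rays.

\begin{lem}\label{lemData}
There exist a Delzant polytope $\Delta$ with $0$ in its interior, a linear order $\prec_F$ for each facet $F$, and a generic separating weight system $a$, such that
\begin{enumerate}
\item $g$ sends a neighborhood of $F$ into one left coset of $U_{\prec_F}$;
\item $a_{F,i}>a_{F,k}$ whenever $i\prec_Fk$.
\end{enumerate}
\end{lem}

\begin{proof}
Delzant polytopes approximate any convex body. Indeed, for a rational polytope $Q$, projective toric resolution gives a Delzant polytope $Q'$ whose normal fan refines that of $Q$, and then $Q+tQ'$ is Delzant for all $t>0$. So we may take $\Delta$ between the balls of radii $1$ and $1+\varepsilon$ centered at $0$. Its facets have diameter at most $2\sqrt{2\varepsilon+\varepsilon^2}$. For small $\varepsilon$, the Lebesgue covering lemma gives (1).

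In the space of all collections $(a_{F,i})$, condition (2) defines a nonempty open cone. Fix distinct primes $q_0,\ldots,q_r$. By the Chinese remainder theorem, the separating congruences define a translate of a lattice of full rank. Its intersection with the cone is Zariski dense. Genericity is the nonvanishing of finitely many nonzero polynomials, so it can be achieved as well.
\end{proof}

We define the bundle by transition matrices, following Kaneyama's description of toric vector bundles~\cite{Kan}; see also~\cite{Kly}.

\begin{con}\label{conBundle}
Let $Y_v\cong\Co^d$ be the affine chart of $Y$ at a vertex $v$, with coordinates $y_F=y^{\alpha_{v,F}}$ for $F\ni v$. On the open orbit $(\Co^*)^d$ put
\[
\delta_v(y)=\diag(y^{u_{v,1}},\ldots,y^{u_{v,r}}),\qquad
\psi_{vv'}(y)=\delta_v(y)\,g(v)^{-1}g(v')\,\delta_{v'}(y)^{-1}.
\]
The entry $(i,k)$ of $\psi_{vv'}$ is $(g(v)^{-1}g(v'))_{ik}\,y^{u_{v,i}-u_{v',k}}$. Suppose that it is nonzero, and let $F$ be a facet containing $v$ and $v'$. By Lemma~\ref{lemData}, $g(v)^{-1}g(v')\in U_{\prec_F}$. So $i=k$ or $i\prec_Fk$, and
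\[
\langle u_{v,i}-u_{v',k},\nu_F\rangle=a_{F,i}-a_{F,k}\geqslant0.
\]
Therefore $\psi_{vv'}$ is regular on $Y_v\cap Y_{v'}$, and so is its inverse $\psi_{v'v}$. The cocycle condition is clear.

Gluing the spaces $Y_v\times\Co^r$ by the rule $z_v=\psi_{vv'}z_{v'}$ gives an algebraic vector bundle $E$. The actions $t(y,z_v)=(ty,\delta_v(t)z_v)$ of $(\Co^*)^d$ agree on overlaps, so $E$ is equivariant of type $a$. In each chart, $L_{F,i}$ is the $i$-th coordinate line. Over the open orbit the vector $w=g(v)\delta_v(y)^{-1}z_v$ does not depend on $v$, and it trivializes $E$ there.
\end{con}

\begin{lem}\label{lemFrame}
The bundle $E$ has a boundary frame $e$ with $[e]=[g]$.
\end{lem}

\begin{proof}
Fix a Hermitian metric on $E$. For an interior point $x\neq0$ of $\Delta$, let $e_i(x)\in E_x$ be the unit vector whose $w$-coordinate is a positive multiple of the $i$-th column of $g(x)$. The diagonal entries of $\delta_v(x)$ are positive. So in the chart of $v$, the vector $e_i(x)$ is a positive multiple of the $i$-th column of
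\[
A_v(x)=\delta_v(x)\,g(v)^{-1}g(x)\,\delta_v(x)^{-1}.
\]
The entries of this matrix are
\[
A_v(x)_{ik}=(g(v)^{-1}g(x))_{ik}\prod\nolimits_{F\ni v}y_F(x)^{a_{F,i}-a_{F,k}}.
\]
Let $x_0\in\dd\Delta\cap Y_v$. Every facet containing $x_0$ contains $v$, and $y_F(x_0)=0$ exactly when $x_0\in F$. For $x$ near $x_0$, the matrix $g(v)^{-1}g(x)$ is bounded and belongs to $U_{\prec_F}$ for all $F\ni x_0$. So the diagonal entries of $A_v(x)$ equal $1$. An off-diagonal entry either vanishes near $x_0$, or contains every $y_F$ with $F\ni x_0$ to a positive power. Hence $A_v(x)$ tends to the identity as $x\to x_0$.

Consequently $e_i$ extends continuously to $\Delta\setminus\{0\}$, and on $\dd\Delta\cap Y_v$ it is the normalized $i$-th basis vector of the chart. We obtain a frame of $E$ over $\Delta\setminus\{0\}$ which restricts to a boundary frame. Its class can be computed on a small sphere around $0$. There we may use the trivialization $w$, which is defined on the ball bounded by that sphere. This gives $[e]=[g]$.
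\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmProj}]
Let $X=\Po(E)$, where $E$ is the bundle of Construction~\ref{conBundle}. This is a smooth projective variety of dimension $d+r-1=n$ with an algebraic action of $(\Co^*)^d$. Simple connectedness and item (1) follow from Construction~\ref{conGraph}.

If item (2) fails, then the action extends to $T^n$ in the sense of Lemma~\ref{lemExt}. By Lemma~\ref{lemFrame}, the class $-[e]$ is represented by $\iota\beta'$, where $[\beta']=-[\beta]$ has order $p$. Proposition~\ref{propObstr} for $\gamma=\iota\beta'$ then contradicts Lemma~\ref{lemSteenrod}.
\end{proof}

\begin{rem}
The proof uses disconnected stabilizers to locate the facets, and it needs $r\geqslant4$ in Lemma~\ref{lemMoore}. It does not decide whether there are projective examples with connected stabilizers, or of complexity at most two.
\end{rem}

\section{Hamiltonian examples}\label{secHam}

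Let $d\geqslant3$ and $c=n-d\geqslant1$. In this section $\Delta$ is a simplex, so $Y=\CP^d$. The groups $\pi_k(S^2)$ are nonzero for all $k\geqslant2$ by~\cite{IMW}. Choose a smooth map $f\colon S^{d-1}\to\CP^1$ which is not null-homotopic.

\begin{con}
Let $Y'=Y\setminus\mu^{-1}(0)$, and let $Y^\circ$ be the preimage of the interior of $\Delta$. The map $f(\mu/|\mu|)$ defines an invariant line subbundle $\ell\subset Y'\times\Co^2$, where $T$ acts trivially on $\Co^2$. For a collection $b=(b_F)$ of nonzero integers, let $L_b$ be the equivariant line bundle on $Y$ on which $T_F$ acts with weight $b_F$ over $Y_F$. An invariant trivialization of $L_b$ over $Y^\circ$ allows us to glue
\[
(\ell\otimes L_b)\oplus\ell^\perp\ \text{ over }Y'\qquad\text{to}\qquad Y^\circ\times\Co^2 .
\]
The result is an equivariant bundle $E_b$ of type $(b_F,0)$. The first summand defines a section $s_b\colon Y'\to\Po(E_b)$.

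Choose $b^1,\ldots,b^c$ so that all square minors of the matrix $(b^l_F)$ are nonzero. If $c=1$, take $b^1_F=1$ for all $F$. For $I\subset[c]$, let $X_I$ be the fiber product over $Y$ of the bundles $\Po(E_{b^l})$, $l\in I$, with $X_\varnothing=Y$. Put $X=X_{[c]}$ and $s=(s_{b^1},\ldots,s_{b^c})\colon Y'\to X$.
\end{con}

\begin{lem}\label{lemEssential}
The restriction of $s_b$ to $\dd\Delta$ is not null-homotopic in $\Po(E_b)$.
\end{lem}

\begin{proof}
Shrink $\dd\Delta$ to a small sphere around $0$ and use the trivialization over $Y^\circ$. This shows that $s_b|_{\dd\Delta}$ is homotopic to the map $f$ into the fiber over $0$. Since $\pi_d(\CP^d)=0$, the inclusion of the fiber is injective on $\pi_{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmHam}]
The manifold $X$ is simply connected, and $H^{\odd}(X;\Zo)=0$. At a fixed point over $v$ there are $d$ horizontal weights $\alpha_{v,F}$, and one vertical weight $\pm\sum_{F\ni v}b^l_F\alpha_{v,F}$ of each type $l\in[c]$. Any $d$ of these weights are independent. As in Construction~\ref{conGraph}, the graph is that of the toric variety obtained by replacing each $E_{b^l}$ with $L_{b^l}\oplus\Co$. This proves (1). If $c=1$, a nontrivial stabilizer in $Y$ is a product of circles $T_F$, and it rotates the fiber $\CP^1$ through a primitive character. So in this case all stabilizers in $X$ are connected.

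Invariant Hermitian connections on the bundles $E_{b^l}$ give a closed invariant $2$-form on $X$ which restricts to the sum of the Fubini--Study forms on each fiber. Adding a large multiple of the symplectic form of $Y$ makes it nondegenerate, as in~\cite{Thu}. The action is Hamiltonian because $X$ is simply connected.

Suppose that the action extends to an effective smooth action of $G=T^{d+1}$. Fix a vertex $v$ and put $o=s(v)$. The action on the horizontal planes at $o$ defines a homomorphism $G\to(S^1)^d$ which is bijective on $T$. Its kernel $S$ is a circle. Let $I$ be the set of types of the vertical planes at $o$ on which $S$ acts trivially. By effectiveness $I\neq[c]$, and we may assume that $1\notin I$. Let $Z$ be the component of $X^S$ through $o$.

\smallskip
\emph{Claim 1. At each vertex of $\G(Z)$, the edges of $\G(Z)$ are the horizontal edges and the vertical edges with types in $I$.}

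This holds at $o$. Consider an edge of $\G(Z)$ with weight $\alpha$. The representations of $\ker\alpha$ in the tangent spaces of $X$ at its two ends are isomorphic, and the same is true for $Z$. By $3$-independence, the weights at either end remain distinct up to sign modulo $\alpha$. So there is a unique bijection between the edges at the two ends which preserves the weights up to sign modulo $\alpha$, and it preserves membership in $\G(Z)$. Vertical weights of the same type agree modulo $\alpha$. Hence the bijection preserves types, and sends horizontal edges to horizontal edges. The claim follows since $\G(Z)$ is connected by Lemma~\ref{lemFaces}.

\smallskip
In particular, $Z$ contains $s(v')$ for every vertex $v'$. Each $s(Y_F)$ is a component of $X^{T_F}$, so it is $G$-invariant. Its tangent space at a fixed point is a sum of horizontal planes, on which $S$ acts trivially by Claim~1. Hence $s(Y_F)\subset Z$ for all $F$, and $s(\dd\Delta)\subset Z$.

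\smallskip
\emph{Claim 2. The projection $\rho\colon Z\to X_I$ induces an isomorphism in integral cohomology.}

By Claim 1, $\rho$ is bijective on fixed points, and its differential at each of them is an isomorphism. Take the equivariant Poincar\'e dual of the point $\rho(o)$. Its pullback restricts to the equivariant Euler class of $Z$ at $o$, up to sign, and to zero at the other fixed points. By the localization formula its integral is $\pm1$. So $\rho$ has degree $\pm1$, and $\rho^*$ is split injective. Both manifolds have vanishing odd cohomology, by Lemma~\ref{lemFaces} in the case of $Z$. By Poincar\'e duality their cohomology groups are free, and the total ranks equal the numbers of fixed points. Hence $\rho^*$ is an isomorphism.

\smallskip
The space $X_{\{1\}}$ is simply connected. By Claim 2 and obstruction theory, the projection $Z\to X_{\{1\}}$ is homotopic to $h\rho$ for some map $h\colon X_I\to X_{\{1\}}$.

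The map $\rho s\colon\dd\Delta\to X_I$ projects to a null-homotopic map into $Y$. So its class comes from $\pi_{d-1}$ of the fiber over $v$. This group is $\bigoplus_{l\in I}\pi_{d-1}(S^2_l)$, where $S^2_l$ is the vertical sphere of type $l$ through $\rho(o)$. Each $S^2_l$ is the homeomorphic image of a vertical sphere in $Z$, which projects to a point in $X_{\{1\}}$ because $l\neq1$. Hence $h$ is null-homotopic on each $S_l^2$, and $h\rho s$ is null-homotopic on $\dd\Delta$. But this map is homotopic to $s_{b^1}|_{\dd\Delta}$. This contradicts Lemma~\ref{lemEssential} and proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} A.~Ayzenberg, M.~Masuda, G.~Solomadin, \emph{How is a graph not like a manifold?}, Sb. Math. 214 (2023); arXiv:2203.10641.

\bibitem{CKT} I.~Charton, L.~Kessler, S.~Tolman, \emph{K\"ahler complexity one Hamiltonian $T$-manifolds have trivial paintings}, preprint, 2026.

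\bibitem{GKZ} O.~Goertsches, P.~Konstantis, L.~Zoller, \emph{GKM manifolds are not rigid}, Algebr. Geom. Topol. 22 (2022); arXiv:2007.13620.

\bibitem{GS1} O.~Goertsches, G.~Solomadin, \emph{Extensions of realizable Hamiltonian and complexity one GKM$_4$ graphs}, arXiv:2509.00392.

\bibitem{GS2} O.~Goertsches, G.~Solomadin, \emph{Equivariant cohomology epimorphisms and face ring quotients for Hamiltonian and complexity one GKM$_4$ manifolds}, arXiv:2604.13629.

\bibitem{HH} I.~Hambleton, J.-C.~Hausmann, \emph{Equivariant bundles and isotropy representations}, Groups Geom. Dyn. 4 (2010).

\bibitem{IMW} S.\,O.~Ivanov, R.~Mikhailov, J.~Wu, \emph{On nontriviality of certain homotopy groups of spheres}, Homology Homotopy Appl. 18 (2016).

\bibitem{Kan} T.~Kaneyama, \emph{On equivariant vector bundles on an almost homogeneous variety}, Nagoya Math. J. 57 (1975), 65--86.

\bibitem{KT} Y.~Karshon, S.~Tolman, \emph{Classification of Hamiltonian torus actions with two-dimensional quotients}, Geom. Topol. 18 (2014); arXiv:1109.6873.

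\bibitem{Kly} A.\,A.~Klyachko, \emph{Equivariant bundles on toral varieties}, Math. USSR-Izv. 35 (1990).

\bibitem{KSZ} P.~Konstantis, S.~Sabatini, L.~Zoller, \emph{Finiteness and boundedness of positive monotone Hamiltonian GKM$_3$ spaces}, arXiv:2606.28768.

\bibitem{Kur} S.~Kuroki, \emph{Upper bounds for the dimension of tori acting on GKM manifolds}, J. Math. Soc. Japan 71 (2019); arXiv:1510.07216.

\bibitem{MP} M.~Masuda, T.~Panov, \emph{On the cohomology of torus manifolds}, Osaka J. Math. 43 (2006), 711--746.

\bibitem{So1} G.~Solomadin, \emph{On independent GKM-graphs without nontrivial extensions}, arXiv:2205.07197.

\bibitem{So2} G.~Solomadin, \emph{Brieskorn spheres bound orbit spaces of torus manifolds}, arXiv:2608.30513.

\bibitem{Su1} A.\,A.~Suslin, \emph{On the equivalence of $K$-theories}, Comm. Algebra 9 (1981), 1559--1566.

\bibitem{Su2} A.\,A.~Suslin, \emph{Stability in algebraic $K$-theory}, Lecture Notes in Math. 966, Springer, 1982, 304--333.

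\bibitem{Su3} A.\,A.~Suslin, \emph{On the $K$-theory of local fields}, J. Pure Appl. Algebra 34 (1984), 301--318.

\bibitem{Thu} W.\,P.~Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. 55 (1976), 467--468.

\bibitem{Toda} H.~Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Studies 49, Princeton, 1962.

\bibitem{Vol} I.\,A.~Volodin, \emph{Algebraic $K$-theory as an extraordinary homology theory on the category of associative rings with unity}, Math. USSR-Izv. 5 (1971), 859--887.

\end{thebibliography}

\end{document}
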